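\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{{\rm\,d}}
\newcommand{\e}{{\rm e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\PM}{\mathcal{P}\!\mathcal{M}}
\newcommand{\BB}[1]{[\![#1]\!]}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Short proofs of global existence and blowup\\
for two parabolic systems of the Keller--Segel type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Biler, Boritchev and Brandolese studied two toy models for the doubly
parabolic Keller--Segel system with diffusion parameter $\tau$. They obtained
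global solutions for data of size $\tau/(\ln\tau)^3$ and, for the first model,
blowup for some data of size $\tau$. We give simpler proofs of these theorems.
Global existence for both models follows from one bilinear estimate, which
admits data of size $\tau/\ln\tau$. Blowup follows from a quadratic inequality
for a single scale-invariant supremum.
\end{abstract}

\section{Introduction and main results}

For $d\ge3$ and $\tau>0$ we consider the Cauchy problems
\begin{equation}\tag{TM}
\left\{\begin{aligned}
&u_t=\Delta u-u\Delta\varphi,\\
&\tau\varphi_t=\Delta\varphi+u,\\
&u(0)=u_0,\ \ \varphi(0)=0,
\end{aligned}\right.
\qquad x\in\R^d,\ t>0,
\end{equation}
and
\begin{equation}\tag{TM'}
\left\{\begin{aligned}
&u_t=\Delta u+(\Delta\varphi)^2,\\
&\tau\varphi_t=\Delta\varphi+u,\\
&u(0)=u_0,\ \ \varphi(0)=0,
\end{aligned}\right.
\qquad x\in\R^d,\ t>0.
\end{equation}
Biler, Boritchev and Brandolese \cite{BBB2} proposed them as substitutes for
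the Keller--Segel system, whose nonlinearity is $-\nabla\cdot(u\nabla\varphi)$
and whose large global solutions they had constructed in \cite{BBB1}. The
question is how large $u_0$ can be, in terms of $\tau$, before the solution
ceases to be global.

The main result of \cite{BBB2} has two halves. For large $\tau$, both systems
are globally solvable if $\|u_0\|_{\PM^{d-2}}\lesssim\tau/(\ln\tau)^3$
\cite[Theorem 3.2]{BBB2}, while (TM) blows up before time $1$ for a class of
data of size $\tau\e^{1/\tau}$ \cite[Theorem 4.1]{BBB2}. That paper also
contains an existence theorem in Besov spaces \cite[Theorem 2.1]{BBB2}.
We prove all three statements in full, uniqueness classes included, and use no
lemma of \cite{BBB1,BBB2}. We do not discuss bounded domains.

Section 2 treats Besov spaces. In \cite{BBB2} the nonlinearity is split into
two terms, which are handled by seven lemmas. If one derivative of
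$\Delta\varphi$ is put on $u$, the weighted estimates of Kato \cite{Kato}
apply directly and no splitting is needed.

Section 3 treats pseudomeasures, in the spaces of \cite{BCGK,BBB1}. The proof
in \cite{BBB2} estimates a different multiple integral for each model, and
tracks Gamma-function constants through two systems of constraints on the
exponents. We add the time integral of $|\widehat u|$ to the norm. The map
$u\mapsto-\Delta\varphi$ then has norm at most $2$, whatever the parameters.
So (TM') needs no separate proof, and two of the three logarithms disappear.
Time-integrated Fourier norms are known from \cite{LL,Bae,ALN}, and our choice
of exponents is that of \cite{BBB1}.

Section 4 treats blowup. As in \cite{BBB2}, the mechanism is the positivity of
$\widehat u$ combined with frequency doubling. It is due to Montgomery-Smith
\cite{MS}; see also \cite{Pal,BB,BC}. In \cite{MS,BC,BBB2} one builds explicit
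lower bounds for $\widehat u$ by induction and solves a recursion for their
coefficients. We instead restart the equation from the solution itself. This
shows that a finite supremum $m^*$ satisfies $m^*\ge c(m^*)^2/(1+\tau)$, which
bounds the data. The same argument lowers the blowup size for (TM') from
$\tau^2$ to $\tau$, if one waits for a time of order $\tau$.

\subsection*{Notation}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$, and in
Section 2 also on $p,q$. The Fourier transform is
$\widehat f(\xi)=\int\e^{-i\xi\cdot x}f(x)\dd x$. Set
\[
Vu(t)=-\frac1\tau\int_0^t\Delta\e^{(t-s)\Delta/\tau}u(s)\dd s,
\]
so that $Vu=-\Delta\varphi$. A (mild) solution is a solution of
\begin{equation}\label{mild}
u=\e^{t\Delta}u_0+B(u,u),\qquad
B(u,z)(t)=\int_0^t\e^{(t-s)\Delta}F(s)\dd s,\qquad F=w\,Vz,
\end{equation}
where, throughout the paper,
\[
w=u,\ \ j=1\ \ \text{for (TM)},\qquad w=Vu,\ \ j=2\ \ \text{for (TM')}.
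\]
With $M_\lambda f(t)=\int_0^t\lambda\e^{-\lambda(t-s)}f(s)\dd s$, we have
\begin{equation}\label{fourier}
\widehat{Vu}=M_{|\xi|^2/\tau}\widehat u,\qquad
\widehat F=(2\pi)^{-d}\,\widehat w*\widehat{Vz},\qquad
\widehat{B(u,z)}=|\xi|^{-2}M_{|\xi|^2}\widehat F .
\end{equation}

We use the contraction principle in its usual form. Suppose that
$\|B(u,z)\|\le\beta\|u\|\|z\|$ in a Banach space. Then $u=U+B(u,u)$ has at most
one solution with $\|u\|<1/(2\beta)$. If $4\beta\|U\|<1$, it has a solution
with $\|u\|\le2\|U\|$.

\section{Besov spaces}

Fix $2d/3<p<d$ and $2/d-1/p<1/q<1/d$, and put
\[
\gamma=\frac12-\frac d2\Bigl(\frac1p-\frac1q\Bigr)\in\Bigl(0,\frac12\Bigr).
\]
For $0<T\le\infty$, let $\mathcal F_{p,T}$ be the space of measurable
$u\colon(0,T)\to W^{1,p}$ with
\[
\BB u_T=\sup_{0<t<T}t^{1-\frac d{2p}}\|u(t)\|_p
+\sup_{0<t<T}t^{\frac32-\frac d{2p}}\|\nabla u(t)\|_p<\infty .
\]

\begin{theorem}\label{th:Besov}
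There are $C,C'>0$, depending on $d,p,q$, such that if
\[
\|u_0\|_{\dot B^{-2+d/p}_{p,\infty}}<C\tau^{\gamma+(j-1)/2},
\]
then \eqref{mild} has exactly one global solution with
$\BB u_\infty\le C'\|u_0\|_{\dot B^{-2+d/p}_{p,\infty}}$. Moreover,
$u-\e^{t\Delta}u_0\in BC(0,\infty;L^{d/2})$.
\end{theorem}

The case $j=1$ is \cite[Theorem 2.1]{BBB2}.

\begin{proof}
Let $\BB u_T=\BB z_T=1$. Write
$\Delta\e^{t\Delta}z=\nabla\e^{t\Delta}\cdot\nabla z$ and apply the
$L^p$--$L^q$ estimate for $\nabla\e^{t\Delta}$. Since $\gamma>0$ and $p<d$,
\begin{equation}\label{Vq}
\|Vz(t)\|_q\lesssim\tau^{-\gamma}\int_0^t(t-s)^{\gamma-1}s^{-\frac32+\frac d{2p}}\dd s
\lesssim\tau^{-\gamma}t^{-1+\frac d{2q}} .
\end{equation}
The same computation with $p$ in place of $q$ gives
$\|Vu(t)\|_p\lesssim\tau^{-1/2}t^{-1+d/(2p)}$.

Put $1/r=1/p+1/q$, so that $1<d/(2r)<5/4$ and $r>1$. By H\"older's inequality,
$\|F(s)\|_r\lesssim\beta_0s^{-2+d/(2r)}$ with $\beta_0=\tau^{-\gamma-(j-1)/2}$.
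Hence, for $(k,\ell)=(0,p)$, $(1,p)$ and $(0,d/2)$,
\begin{equation}\label{Bl}
\|\nabla^kB(u,z)(t)\|_\ell
\lesssim\beta_0\int_0^t(t-s)^{-\alpha}s^{-2+\frac d{2r}}\dd s
\lesssim\beta_0\,t^{-1-\frac k2+\frac d{2\ell}} .
\end{equation}
Here $\alpha$ equals $\frac d{2q}$, $\frac12+\frac d{2q}$ and $\frac d{2r}-1$
respectively, and so lies in $(0,1)$. The first two cases give
$\BB{B(u,z)}_T\lesssim\beta_0$.

The Besov norm of $u_0$ is equivalent to
$\sup_{t>0}t^{1-d/(2p)}\|\e^{t\Delta}u_0\|_p$ \cite[Theorem 2.34]{BCD}. As
$\nabla\e^{t\Delta}=\nabla\e^{t\Delta/2}\e^{t\Delta/2}$, it controls
$\BB{\e^{t\Delta}u_0}_\infty$. The contraction principle now gives existence
and uniqueness.

The third case of \eqref{Bl} bounds $B(u,u)$ in $L^{d/2}$. The times
$s>t-\varepsilon$ contribute $O(\varepsilon^{1-\alpha})$, locally uniformly in
$t>0$, and the rest of the integral is continuous in $t$. This proves the last
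assertion.
\end{proof}

\begin{remark}\label{rem:local}
Following \cite[Remark 2.10]{BBB2}, call $u\in\mathcal F_{p,T}$ a
\emph{local solution} if it solves \eqref{mild} on $(0,T)$ and
$\BB u_\delta\to0$ as $\delta\to0$. For $u_0\in\mathscr S(\R^d)$ we have
$\BB{\e^{t\Delta}u_0}_\delta\to0$, so \eqref{Bl} yields a local solution for
small $T$. The \emph{lifetime} $t^*$ is the supremum of those $T$ for which a
local solution exists.
\end{remark}

\section{Pseudomeasures}

Recall the norms
\[
\|f\|_{\PM^a}=\esssup_\xi|\xi|^a|\widehat f(\xi)|,\qquad
\|u\|_{\Y_a}=\esssup_{t>0,\ \xi}t^{1+(a-d)/2}|\xi|^a|\widehat u(\xi,t)|,
\]
and put $\X=\Y_{d-2}=L^\infty(0,\infty;\PM^{d-2})$. In this section
\eqref{mild} is understood through \eqref{fourier}.

\begin{theorem}\label{th:PM}
There is $c_d>0$ such that the following holds for both {\rm(TM)} and
{\rm(TM')}, all $\tau>0$ and all $0<\theta\le2/3$.
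\begin{itemize}
\item[(i)] If $\|u_0\|_{\PM^{d-2}}\le c_d\,\theta\,\tau^{1-3\theta/2}$, there is
a global solution whose norms in $\X$ and in $\Y_{d-2\theta}$ are at most
$2\|u_0\|_{\PM^{d-2}}$.
\item[(ii)] There is at most one solution with
$\|u\|_{\Y_{d-2\theta}}<4c_d\,\theta^2\tau^{1-3\theta/2}$.
\end{itemize}
\end{theorem}

\begin{remark}
Put $\kappa_d=c_d/4$ and $L=\kappa_d(3\theta/2)^3\tau^{1-3\theta/2}$. Then
$L\le c_d\theta^2\tau^{1-3\theta/2}$. So data with $\|u_0\|_{\PM^{d-2}}<L$ have
a solution in $\X$ which lies in the ball $\{\|u\|_{\Y_{d-2\theta}}<2L\}$ and
is unique there. Now
\[
L=\kappa_d\ \text{ for }\theta=\frac23,\qquad\quad
L=\frac{3^3\kappa_d\,\tau}{(\e\ln\tau)^3}\ \text{ for }\theta=\frac2{\ln\tau},\ \ \tau\ge\e^3 .
\]
These are exactly the two cases of \cite[Theorem 3.2]{BBB2}. In the second,
(i) only asks for $\|u_0\|_{\PM^{d-2}}\le2\e^{-3}c_d\,\tau/\ln\tau$.
\end{remark}

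\subsection{An equivalent norm}

For a function $f$ of time, define the nondecreasing function
\[
f^\sharp(t)=\int_0^t|f(s)|\dd s+\esssup_{0<s<t}\,s|f(s)| .
\]
Let $\|u\|_\theta$ be the least $N$ such that
$\widehat u^{\,\sharp}(\xi,t)\le Nt^\theta|\xi|^{2\theta-d}$ for a.e. $\xi$ and
all $t>0$. Clearly
\begin{equation}\label{equiv}
\|u\|_{\Y_{d-2\theta}}\le\|u\|_\theta\le(1+\theta^{-1})\|u\|_{\Y_{d-2\theta}} .
\end{equation}
The advantage of this norm is that $\theta$ does not enter the following
estimates.

\begin{lemma}\label{lem:M}
For $\lambda,t>0$,
\[
|M_\lambda f(t)|\le\min\{\lambda,t^{-1}\}f^\sharp(t),\qquad
(M_\lambda f)^\sharp(t)\le2\min\{\lambda t,1\}f^\sharp(t).
\]
In particular, $\|Vu\|_\theta\le2\|u\|_\theta$.
\end{lemma}

\begin{proof}
The bound by $\lambda f^\sharp$ is obvious. Writing $t=(t-s)+s$, we get
\[
t|M_\lambda f(t)|\le\int_0^t\lambda(t-s)\e^{-\lambda(t-s)}|f(s)|\dd s
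+\int_0^t\lambda\e^{-\lambda(t-s)}s|f(s)|\dd s\le f^\sharp(t).
\]
The second estimate follows from the first and from
$\int_0^t|M_\lambda f|\le(1-\e^{-\lambda t})\int_0^t|f|$.
\end{proof}

\subsection{The bilinear estimate for both systems}

\begin{lemma}\label{lem:B}
For $0<\theta\le2/3$ and $\tau>0$,
\[
\|B(u,z)\|_\theta+\|B(u,z)\|_\X\le\beta\|u\|_\theta\|z\|_\theta,
\qquad\beta=C_d\,\theta^{-1}\tau^{3\theta/2-1}.
\]
\end{lemma}

\begin{proof}
Let $\|u\|_\theta=\|z\|_\theta=1$. Then $\|w\|_\theta\le2$ in both models, and
we use nothing else about $w$. By Lemma \ref{lem:M}, with the minimum bounded
by a geometric mean,
\[
|\widehat{Vz}(\eta,t)|
\le\Bigl(\frac{|\eta|^2}\tau\Bigr)^{1-\frac{3\theta}2}t^{-\frac{3\theta}2}\cdot t^\theta|\eta|^{2\theta-d}
=\tau^{\frac{3\theta}2-1}\,t^{-\frac\theta2}\,|\eta|^{2-\theta-d}.
\]
If $f^\sharp\le t^\theta$, an integration by parts gives
$\int_0^ts^{-\theta/2}|f(s)|\dd s\le2t^{\theta/2}$, and hence
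$(t^{-\theta/2}f)^\sharp\le3t^{\theta/2}$. We apply this to
$\widehat w(\xi-\eta,\cdot)$ and integrate in $\eta$. With $\rho=t|\xi|^2$,
\begin{equation}\label{Fsharp}
\widehat F^\sharp(\xi,t)
\lesssim\tau^{\frac{3\theta}2-1}t^{\frac\theta2}
\int_{\R^d}|\xi-\eta|^{2\theta-d}|\eta|^{2-\theta-d}\dd\eta
\lesssim\theta^{-1}\tau^{\frac{3\theta}2-1}\rho^{\frac\theta2}|\xi|^{2-d}.
\end{equation}
To check the last step, take $|\xi|=1$ by homogeneity. The ball
$|\xi-\eta|\le1/2$ contributes $O(1/\theta)$. The rest contributes $O(1)$,
because $2-\theta\ge4/3$ and $d-2-\theta\ge1/3$.

Finally, \eqref{fourier} and Lemma \ref{lem:M} give
\[
\widehat{B(u,z)}^\sharp\le2|\xi|^{-2}\rho^{\theta/2}\widehat F^\sharp,\qquad
|\widehat{B(u,z)}|\le\rho^{-\theta/2}\widehat F^\sharp .
\]
Together with \eqref{Fsharp}, these are the two required bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:PM}]
Take $c_d=1/(16C_d)$, and put $U=\e^{t\Delta}u_0$, $N=\|u_0\|_{\PM^{d-2}}$.
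The norms of $U$ in $\X$ and $\Y_{d-2\theta}$ are at most $N$. Also
$\|U\|_\theta\le2N$, since
$(\e^{-t|\xi|^2})^\sharp\le2\min\{t,|\xi|^{-2}\}$.

The hypothesis of (i) reads $16\beta N\le1$, so there is a solution with
$\|u\|_\theta\le4N$. By Lemma \ref{lem:B} and \eqref{equiv}, the norms of
$u-U=B(u,u)$ in $\X$ and $\Y_{d-2\theta}$ are at most $16\beta N^2\le N$. This
proves (i). The radius in (ii) equals $\theta/(4\beta)$, so by \eqref{equiv}
that ball lies in $\{\|u\|_\theta<1/(2\beta)\}$, where solutions are unique.
\end{proof}

\begin{remark}\label{rem:nolog}
For (TM') the last logarithm can be removed as well. Use the norm
$\|\cdot\|_0+\|\cdot\|_\X$, where $\|\cdot\|_0$ corresponds to $\theta=0$. For
$u,z$ of norm one, Lemma \ref{lem:M} gives
\[
\bigl(\widehat{Vu}(\zeta,\cdot)\widehat{Vz}(\eta,\cdot)\bigr)^\sharp
\le2\tau^{-1}|\zeta|^{-d}|\eta|^{-d}\min\{|\zeta|^2,|\eta|^2\}
\le2\tau^{-1}|\zeta|^{1-d}|\eta|^{1-d}.
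\]
Since $|\xi|^{1-d}*|\xi|^{1-d}$ is a multiple of $|\xi|^{2-d}$ (compare
\cite{LJS}), we get $\widehat F^\sharp\lesssim\tau^{-1}|\xi|^{2-d}$. By Lemma
\ref{lem:M} again, $B$ has norm $\lesssim\tau^{-1}$. Hence (TM') has a global
solution in $\X$ once $\|u_0\|_{\PM^{d-2}}/\tau$ is below a constant depending
on $d$.
\end{remark}

\section{Finite time blowup for both toy models}

Let $K$ be the closed ball with center $(\frac34,0,\dots,0)$ and radius
$\frac14$. It is convex and contained in $\{\frac12\le|\xi|\le1\}$.

\begin{theorem}\label{th:blow}
There is $\kappa_d'>0$ with the following property. Let $\tau>0$,
$u_0\in\mathscr S(\R^d)$ and $\widehat u_0\ge A\mathbf 1_K$. If
\[
A>\kappa_d'(1+\tau)^j,
\]
then $t^*\le2/3$.
\end{theorem}

Since $1+\tau\le\tau\e^{1/\tau}$, the case $j=1$ contains
\cite[Theorem 4.1]{BBB2}. The case $j=2$ contains the criterion of
\cite[Section 4.2]{BBB2}.

\subsection{Positivity and an a priori bound}

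Call $f\in\mathscr S'$ \emph{positive definite} if $\widehat f$ is a
nonnegative measure. Such an $f$ satisfies, for $R>0$,
\begin{equation}\label{bern}
\int_{RK}\widehat f\le\e\int_{\R^d}\e^{-|\xi|^2/R^2}\widehat f
=\e(2\pi)^d(\e^{R^{-2}\Delta}f)(0)\le C_{d,p}R^{d/p}\|f\|_p .
\end{equation}
The next lemma is the standard continuation argument, see \cite{MS}. We
include it because the theorem concerns the whole lifetime.

\begin{lemma}\label{lem:pos}
If $\widehat u_0\ge0$, a local solution on $(0,T)$ is positive definite at all
times, and \eqref{fourier} holds in the sense of nonnegative measures.
\end{lemma}

\begin{proof}
Positive definiteness is preserved by $\e^{t\Delta}$, by $V$ and by limits in
$\mathscr S'$. If $f\in L^p$ and $g\in L^q$ are positive definite, then
$\widehat{fg}=(2\pi)^{-d}\widehat f*\widehat g\ge0$. To see this, regularize
both by $\e^{\varepsilon\Delta}$ and use monotone convergence.

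Let $t_0\ge0$ be maximal such that $u$ is positive definite on $(0,t_0)$, and
suppose that $t_0<T$. The iterates $z_0=u\mathbf 1_{(0,t_0)}$,
$z_{n+1}=\e^{t\Delta}u_0+B(z_n,z_n)$ are positive definite and equal $u$ on
$(0,t_0)$. In
\[
z_{n+1}-u=B(z_n-u,z_n)+B(u,z_n-u)
\]
the integral \eqref{Bl} therefore runs over $(t_0,t)$ only. Let $\beta_\delta$
be the resulting bilinear constant on $(0,t_0+\delta)$, and let
$L_\delta=\BB u_{t_0+\delta}$. Both are bounded as $\delta\to0$. Moreover
$\beta_\delta\to0$ if $t_0>0$, and $L_\delta\to0$ if $t_0=0$. Once
$3\beta_\delta L_\delta\le1/2$, we get
$\BB{z_n-u}_{t_0+\delta}\le2^{-n}L_\delta$ for all $n$. So $u$ is positive
definite on $(0,t_0+\delta)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:blow}]
Suppose that a local solution exists beyond time $2/3$, and put $v=Vu$. For
$R\in\{1,2,4,\dots\}$ set
\[
t_R=\tfrac23(1-R^{-2}),\qquad
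m(R)=R^{-2}\int_{RK}\widehat u(t_R),\qquad m^*=\sup_Rm(R).
\]
The norm $\|u(t)\|_p$ is bounded on $[\frac12,\frac23]$ and $d/p\le2$. Hence
$m^*<\infty$ by \eqref{bern}.

Let $\mu$ be the restriction of $\widehat u(t_R)$ to $RK$, and let
$0\le s\le h:=t_{2R}-t_R=1/(2R^2)$. We restart \eqref{fourier} at time $t_R$
and discard nonnegative terms. On $RK$ we have
$sR^2/4\le s|\xi|^2\le1/2$, and $1-\e^{-x}\ge x/(1+x)$ for $x\ge0$. Thus
\[
\widehat u(t_R+s)\ge\e^{-1/2}\mu,\qquad
\widehat v(t_R+s)\ge\e^{-1/2}\bigl(1-\e^{-s|\xi|^2/\tau}\bigr)\mu
\ge\frac{\e^{-1/2}sR^2}{4(1+\tau)}\,\mu .
\]
The measure $\mu*\mu$ has mass $R^4m(R)^2$. It is carried by $RK+RK=2RK$,
where $h|\xi|^2\le2$. Duhamel's formula therefore gives
\[
\widehat u(t_{2R})\gtrsim\int_0^h\Bigl(\frac{sR^2}{1+\tau}\Bigr)^j\dd s\ \mu*\mu
\gtrsim\frac{\mu*\mu}{R^2(1+\tau)^j} .
\]
Integrating over $2RK$, we find $m(2R)\gtrsim(1+\tau)^{-j}m(R)^2$. Taking
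suprema gives $m^*\gtrsim(1+\tau)^{-j}(m^*)^2$. As $m^*$ is finite,
\[
A|K|\le m(1)\le m^*\lesssim(1+\tau)^j .
\]
This contradicts the hypothesis if $\kappa_d'$ is large enough.
\end{proof}

\begin{remark}
The proof uses only \eqref{fourier}, $\widehat u\ge0$ and $m^*<\infty$. By
\eqref{bern}, the last condition holds as soon as $u$ is bounded on
$[\frac12,\frac23)$ in some $L^p$ with $d/2\le p\le\infty$. For $p=\infty$ we
recover \cite[Remark 4.2]{BBB2}, whose hypothesis implies ours after a change
of the constant.
\end{remark}

\subsection{The model (TM') on a longer time scale}

The following complement is not needed for the results of \cite{BBB2}.

\begin{proposition}\label{prop}
Let $u_0$ be as in Theorem \ref{th:blow} and $\tau\ge1$. There is
$\kappa_d''>0$, depending only on $d$, such that $A>\kappa_d''\tau$ implies
$t^*\le7\tau/3$ for {\rm(TM')}.
\end{proposition}

\begin{proof}
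Suppose that a local solution exists beyond time $7\tau/3$. We repeat the
argument with $v$ in place of $u$. Put $t_R=\frac\tau3(7-4R^{-2})$, so that
$h=t_{2R}-t_R=\tau R^{-2}$. Let $\mu$ be the restriction of $\widehat v(t_R)$
to $RK$, and let $m(R)=R^{-2}\mu(RK)$. Then $m$ is bounded, by \eqref{bern} and
the $L^p$ bound for $Vu$ following \eqref{Vq}.

For $0\le s\le h$ we have $\widehat v(t_R+s)\ge\e^{-1}\mu$. Since
$R\le|\xi|\le2R$ on $2RK$ and $\tau\ge1$, it follows that
\begin{align*}
\widehat u(t_R+s)&\gtrsim|\xi|^{-2}\bigl(1-\e^{-s|\xi|^2}\bigr)\mu*\mu
\gtrsim R^{-2}\mu*\mu\qquad(h/2\le s\le h),\\
\widehat v(t_{2R})&\gtrsim\bigl(1-\e^{-h|\xi|^2/(2\tau)}\bigr)R^{-2}\mu*\mu
\gtrsim R^{-2}\mu*\mu .
\end{align*}
Hence $m(2R)\gtrsim m(R)^2$, and so $m(1)\lesssim1$. On the other hand,
$t_1=\tau$, and on $K$
\[
\widehat v(\tau)\ge\frac{|\xi|^2}{\e\tau}\int_0^\tau\e^{-s|\xi|^2}\dd s\ \widehat u_0
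\gtrsim\frac A\tau .
\]
Therefore $A\lesssim\tau$.
\end{proof}

\begin{remark}
The Gaussian with $\widehat u_0=A\e^{1-|\xi|^2}$ satisfies
$\widehat u_0\ge A\mathbf 1_K$, and its $\PM^{d-2}$ norm is comparable to $A$.
For large $\tau$, the sizes in Theorems \ref{th:PM} and \ref{th:blow} thus
differ by a factor $\ln\tau$ for (TM). For (TM'), the sizes in Remark
\ref{rem:nolog} and Proposition \ref{prop} are both of order $\tau$. We do not
decide here whether the logarithm is necessary for (TM).
\end{remark}

\end{document}
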